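\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mk}{\mathfrak{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{On the three-scale singular limit of ideal magnetohydrodynamics\\ with ill-prepared initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

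\begin{abstract}
We consider the ideal compressible magnetohydrodynamic equations near a strong uniform field, with Mach number $\delta$ and Alfv\'en number $\eps$ as independent small parameters. For $\eps\ll\delta$ the system has three time scales, and uniform estimates were known only for prepared initial data. We determine when they hold for general data. In $\RR^3$, bounded sets of $H^s$ generate uniformly bounded solutions, on a uniform time interval, if and only if $\delta^2\lesssim\eps$. If the density fluctuation and the parallel velocity are summable over unit cubes, no relation between the parameters is needed, and intermediate summability leads to intermediate sharp conditions. On the torus, the classical condition $\delta\lesssim\eps$ cannot be improved. We also show that in $\RR^3$ the slow mode splits into two counter-propagating waves, each governed by a nonlocal Burgers equation. The proof exploits, within the energy estimates, the separation in space of the fast and slow modes.
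\end{abstract}

\section{Introduction}

\subsection{Motivation}
A compressible conducting fluid in a strong magnetic field carries waves of two origins. Pressure produces sound, whose speed relative to that of the flow is the inverse of the Mach number $\delta$. The field produces Alfv\'en waves, whose relative speed is the inverse of the Alfv\'en number $\eps$. In a magnetically dominated plasma, a subsonic flow thus evolves on three time scales, $\eps\ll\delta\ll1$. Any reduced model for this regime presupposes that solutions exist, and remain bounded, on a time interval which does not shrink with the parameters.

The difficulty is that the symmetrizer depends on the density, which varies by $O(\delta)$, while the magnetic terms have size $1/\eps$. Differentiating the equations creates commutators of size $\delta/\eps$. The theory of Klainerman and Majda~\cite{KM81} therefore covers general data only when $\delta\lesssim\eps$. The small Alfv\'en number limit of the compressible system with general data goes back to~\cite{KM81,Majda84}, and is described as widely open in~\cite{CCJL,JRZ}.

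The available results for $\eps\ll\delta$ remove the fast waves from the data. Browning and Kreiss~\cite{BK82} assume that several time derivatives are initially bounded. Cheng, Ju and Schochet~\cite{CJS18,CJS21} developed a theory of three-scale limits and applied it to magnetohydrodynamics. They need well-prepared data, together with a lower bound $\eps\gtrsim\delta^{1+\nu}$ for some $\nu\in(0,1)$. Schochet and Xu~\cite{SX22} took up the problem of general data for three-scale systems, and solved it for a special class of equations. The recent theory of Duch\^ene, Duran and Msheik~\cite{DDM26} again concerns prepared data. The method of M\'etivier and Schochet~\cite{MS01} does allow a variable symmetrizer and ill-prepared data, but it uses the ellipticity of the acoustic operator, whereas the frequency of an Alfv\'en wave does not control its derivatives across the field. For homogeneous incompressible fluids the symmetrizer is constant, and much more is known~\cite{BSS88,CCJL}.

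In this article we settle the three-scale problem for general data, by finding the exact relation between $\eps$ and $\delta$ under which uniform estimates hold. The guiding idea comes from Duch\^ene's study of the rigid-lid approximation~\cite{Duchene14}. There, the unknown is split into slow and fast components by a constant projector, and the coupling between them is shown to be small after integration in time, because the fast mode quickly leaves the region occupied by the slow one. This is used in~\cite{Duchene14} to control the residual of an approximate solution, and a remark at the end of Section~4.2 therein suggests using it in the energy estimate itself. We do so here. Our setting is three-dimensional, the fast block of the symmetrizer is not constant to the required order, and neither mode is assumed to be concentrated near a point.

\subsection{Presentation of the model, and main results}

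\paragraph{The system.} The isentropic ideal magnetohydrodynamic equations read
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\[2pt]
\rho(\partial_tu+u\cdot\nabla u)+\delta^{-2}\nabla p(\rho)+\eps^{-2}B\times(\nabla\times B)=0,\\[2pt]
\partial_tB+u\cdot\nabla B-B\cdot\nabla u+B\,\nabla\cdot u=0,\qquad\nabla\cdot B=0.
\end{array}\right.
\end{equation}
The pressure law $p$ is smooth on $(0,\infty)$, with $p'>0$ and $p'(1)=1$. Unless stated otherwise, $x=(x_h,x_3)\in\RR^3$. We use the scaling for which the energy has size one:
\[
\rho=1+\delta r,\qquad B=e_3+\eps b,\qquad U=(r,u,b),\qquad\theta=\eps/\delta .
\]
When $\theta$ is small, the {\em fast variables} $f=(u_h,b)$ carry the Alfv\'en and fast magnetosonic waves, with speed about $1/\eps$. The {\em slow variables} $\sigma=(r,u_3)$ carry the slow magnetosonic waves, with velocity about
\[
v_\pm=\pm e_3/\delta .
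\]
For $1\le q\le2$ we set
\[
|\sigma|_{\ell^qH^s}=\Big(\sum_{k\in\ZZ^3}|\sigma|_{H^s(k+(0,1)^3)}^q\Big)^{1/q}.
\]
For $q=2$ this is the norm of $H^s(\RR^3)$. For $q=1$ it is finite as soon as $\langle x\rangle^a\sigma\in H^s$ for some $a>3/2$.

\paragraph{Main results.} In all statements, $s\geq3$ is an integer and the data satisfy $\nabla\cdot b^0=0$.

\begin{Theorem}[Uniform estimates]\label{T.main}
Let $1\le q\le2$ and $K\ge1$. There exist $\delta_0,T,C>0$, depending only on $s,q,K$ and $p$, such that the following holds. Let $0<\eps\le1$ and $0<\delta\le\delta_0$ satisfy
\begin{equation}\label{cond}
\delta\le K\eps^{1-1/q},
\end{equation}
and let $|U^0|_{H^s}+|\sigma^0|_{\ell^qH^s}\le K$. Then~\eqref{MHD} has a unique solution $U\in C([0,T];H^s)$ with initial data $U^0$, and
\begin{equation}\label{mainest}
\sup_{0\le t\le T}|U(t)|_{H^s}\le C,\qquad
\sup_{y\in\RR^3}\int_0^T|f(t)|_{H^s(y+(0,1)^3)}^2\,dt\le C(\eps+\theta^2).
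\end{equation}
\end{Theorem}

No preparation or smallness of $U^0$ is required. For $q=2$ the theorem covers all data in $H^s$, under the condition $\delta^2\lesssim\eps$. For $q=1$ condition~\eqref{cond} is void. The next result shows that it cannot be relaxed for any other $q$.

\begin{Theorem}[Optimality]\label{T.sharp}
Let $(\eps_n,\delta_n)\to(0,0)$, and assume one of the following.
\begin{enumerate}
\item[(a)] The domain is $\RR^3$, $1<q\le2$, and $\delta_n/\eps_n^{1-1/q}\to\infty$.
\item[(b)] The domain is $\TT^3=(\RR/2\pi\ZZ)^3$, and $\delta_n/\eps_n\to\infty$.
\end{enumerate}
There exist smooth data $U_n^0$, bounded in $H^s$, and with $\sigma_n^0$ bounded in $\ell^qH^s$ in case~(a), with the following property. For any $T,M>0$ and all sufficiently large $n$, there is no solution on $[0,T]$ with data $U^0_n$ which satisfies $\sup_{[0,T]}|U|_{H^s}\le M$.
\end{Theorem}

Our last result describes the slow variables. For $\theta\le1/2$, put
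\[
\nu_\theta(\xi)=\frac{2}{1+\theta^2+\sqrt{(1+\theta^2)^2-4\theta^2\xi_3^2/|\xi|^2}},\qquad\Gamma=1+\frac{p''(1)}2 .
\]

\begin{Theorem}[The slow mode]\label{T.slow}
In the setting of Theorem~\ref{T.main}, assume $\theta\le1/2$. After decreasing $T$ and increasing $C$, with the same dependence, the equations
\begin{equation}\label{Burgers}
\partial_t\zeta_\pm\pm\frac{\sqrt{\nu_\theta}(D)-1}{\delta}\,\partial_3\zeta_\pm\pm\Gamma\zeta_\pm\partial_3\zeta_\pm=0,\qquad\zeta_\pm|_{t=0}=\frac{r^0\pm u_3^0}2,
\end{equation}
have unique solutions in $C([0,T];H^s)$, and
\[
\sup_{0\le t\le T}\Big|\frac{r\pm u_3}2(t,\cdot)-\zeta_\pm(t,\cdot-v_\pm t)\Big|_{H^{s-1}(\RR^3)}\le C\sqrt{\delta+\theta}.
\]
\end{Theorem}

\begin{Remark}
Condition~\eqref{cond} has a simple meaning. The Alfv\'en speed is about $(1-\delta r/2)/\eps$. A wave which travels a distance $1/\eps$ along a field line is delayed by a distance of order $\delta\int r\,dx_3$, which can be as large as $\delta\eps^{1/q-1}$. If this delay is large and varies from line to line, transverse derivatives grow. This is the phase mixing of Heyvaerts and Priest~\cite{HP83}. Theorem~\ref{T.main} says that there is no other obstruction.
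\end{Remark}

\begin{Remark}
One has $\sqrt{\nu_\theta}=1-\frac{\theta^2}2|\xi_h|^2/|\xi|^2+O(\theta^4)$. Suppose that the data are fixed, $\delta\to0$, and $\eps^2/\delta^3\to\mu\in[0,\infty)$. An $H^{s-1}$ energy estimate then shows that $\zeta_\pm$ converges to the solution of
\[
\partial_t\zeta\mp\frac\mu2\Delta^{-1}\Delta_h\partial_3\zeta\pm\Gamma\zeta\partial_3\zeta=0 .
\]
For $\eps\ll\delta^{3/2}$ this is the Burgers equation on each field line. Both waves leave every fixed compact set, which agrees with the observation in~\cite{CJS21} that the limit system in $\RR^3$ is trivial.
\end{Remark}

\begin{Remark}
We do not identify the optimal time $T$, and we do not consider variable entropy or Mach numbers above $\delta_0$. Theorem~\ref{T.sharp} excludes uniform Sobolev bounds. It does not assert that singularities form.
\end{Remark}

\paragraph{Outline of the paper.} Section~\ref{S.prelim} isolates the singular terms in the energy estimate, and recovers the classical result for $\delta\lesssim\eps$. Theorem~\ref{T.main} is proved in Section~\ref{S.proof}. Section~\ref{S.decomp} contains the proofs of Theorems~\ref{T.slow} and~\ref{T.sharp}. The product and commutator estimates are collected in Appendix~\ref{S.app}.

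\paragraph{Notations.} We write $D=-i\nabla$, $D_t=\partial_t+u\cdot\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The $L^2$ inner product is $(\cdot,\cdot)$. The constant orthogonal projector of $\RR^7$ onto the components $(r,u_3)$ is $\Pi$, and $V_f=(\Id-\Pi)V$. By $a\lesssim b$ we mean $a\le Cb$, where $C$ may depend on $s,q,K,p$ and on the bound $M$ in~\eqref{boot} below, but on nothing else. We write $O_Y(a)$ for a function whose norm in $Y$ is $\lesssim a$, uniformly in time.

\section{Preliminary results}\label{S.prelim}

For $z=(B,\vt)\in\RR^3\times\RR$, define the symmetric matrix $\A(z;\xi)=\sum_j\xi_j\A_j(z)$ by
\[
\A(z;\xi)(r,u,b)=\big(\vt\,\xi\cdot u,\ \ (\vt r+B\cdot b)\,\xi-(B\cdot\xi)\,b,\ \ (\xi\cdot u)\,B-(B\cdot\xi)\,u\big).
\]
System~\eqref{MHD} takes the symmetric hyperbolic form
\begin{equation}\label{sym}
S(\rho)D_tU+\frac1\eps\A\big(B,\theta p'(\rho);\partial\big)U=0,\qquad S(\rho)=\operatorname{diag}\big(p'(\rho)/\rho,\ \rho\Id_3,\ \Id_3\big).
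\end{equation}
The constraint is propagated, since $D_t\nabla\cdot b=-(\nabla\cdot u)\nabla\cdot b$. We recall the local theory~\cite{Kato75,Majda84}.

\begin{Proposition}\label{P.local}
Fix $\eps,\delta$, and let $U^0\in H^s$ with $\inf\rho^0>0$. There is a unique maximal solution to~\eqref{sym}, continuous in time with values in $H^s$. It can be continued, and retains any higher Sobolev regularity of $U^0$, as long as $|U|_{H^s}$ and $|1/\rho|_{L^\infty}$ stay bounded. Solutions which obey such bounds depend continuously on their data in the $L^2$ norm.
\end{Proposition}

Mollifying the data changes $K$ by at most a fixed factor, and our estimates are stable under weak limits. We may therefore assume $U^0\in H^\infty$. Throughout Sections~\ref{S.prelim} and~\ref{S.proof}, $U$ is a smooth solution on $[0,T']$, with $T'\le T\le1$, such that
\begin{equation}\label{boot}
\sup_{[0,T']}|U|_{H^s}\le M,
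\end{equation}
and $\delta$ is small enough, in terms of $M$, that $1/2\le\rho\le2$.

Put $z_0=(e_3,\theta)$, $z_*=(e_3,0)$ and $L(\xi)=\A(z_*;\xi)=\sum_j\xi_jL_j$. Explicitly,
\[
L(\xi)(r,u,b)=\big(0,\ b_3\xi-\xi_3b,\ (\xi_h\cdot u_h)e_3-\xi_3u_h\big),\qquad\text{so that}\quad L\Pi=\Pi L=0 .
\]
Dividing~\eqref{sym} by $S$ gives
\begin{equation}\label{nonsym}
\partial_tU+\frac1\eps\A(z_0;\partial)U+\E(U)+\frac{\rho^{-1}-1}\eps\,\big(0,\ \nabla b_3-\partial_3b,\ 0\big)=0,
\end{equation}
where
\[
\E(U)=u\cdot\nabla U+\Big(r\,\nabla\cdot u,\ \ \frac{p'(\rho)/\rho-1}\delta\nabla r+\frac{b\times(\nabla\times b)}\rho,\ \ b\,\nabla\cdot u-b\cdot\nabla u\Big).
\]
Thus $\E(U)=\sum_jE_j(U)\partial_jU$, with $E_j(0)=0$ and $E_j$ smooth uniformly in $\eps,\delta$. The last term in~\eqref{nonsym} has size $1/\theta$, but it only acts in the equation for $u_h$.

From now on we set
\[
\gamma=\rho^{-1/2},\qquad\vt=\theta\sqrt{\rho p'(\rho)},\qquad z=(B,\vt),\qquad V^\alpha=S(\rho)^{1/2}\partial^\alpha U\quad(|\alpha|\le s).
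\]
The magnetic component of $V^\alpha$ is $\partial^\alpha b$, which is divergence free.

\begin{Lemma}\label{L.diff}
Each $V=V^\alpha$ satisfies
\begin{equation}\label{eqV}
D_tV+\frac\gamma\eps\A(z;\partial)V=F_0+F_1,\qquad\Pi F_1=0,
\end{equation}
where, for every cube $Q$ of side at least $1$, and for $Q=\RR^3$,
\begin{equation}\label{estF}
|F_0|_{L^2(Q)}\lesssim|U|_{H^s(Q)}^2,\qquad|F_1|_{L^2(Q)}\lesssim\theta^{-1}|r|_{H^s(Q)}|f|_{H^s(Q)}.
\end{equation}
Moreover,
\begin{equation}\label{div}
\sum_j\partial_j\big(\gamma\A_j(z)\big)=L(\nabla\gamma)+O_{L^\infty}(\eps).
\end{equation}
\end{Lemma}
\begin{proof}
Apply $\partial^\alpha$ to~\eqref{nonsym}, multiply by $S^{1/2}$, and substitute $\partial^\alpha U=S^{-1/2}V$. The principal part is that of~\eqref{eqV}, because $S^{-1/2}\A(B,\theta p';\xi)S^{-1/2}=\gamma\A(z;\xi)$. Four kinds of terms remain, and we estimate them with Lemma~\ref{L.prod}.

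The commutators $[\partial^\alpha,E_j(U)]\partial_jU$ go into $F_0$. So does the term containing $D_tS$, since $D_t\rho=-\rho\nabla\cdot u$. The commutator $\eps^{-1}[\partial^\alpha,\rho^{-1}](\nabla b_3-\partial_3b)$ goes into $F_1$. The last term is
\[
-\frac1\eps S^{-1/2}\sum_j\A_j(B,\theta p')\,(\partial_jS^{-1/2})V .
\]
Here $\partial_jS^{-1/2}$ is diagonal and of size $\delta|\nabla r|$. Also $\A_j(B,\theta p')=L_j+O(\theta)$, because $\eps\le\theta$. The contribution of $L_j$ goes into $F_1$, and the rest goes into $F_0$ since $\theta\delta=\eps$.

Finally,~\eqref{div} follows from $\nabla z=O(\eps)$, $\nabla\gamma=O(\delta)$ and $\A_j(z)-L_j=O(\theta)$.
\end{proof}

Let $C_0\geq1$, depending only on $s$ and $p$, be such that $C_0^{-1}|U|_{H^s}^2\le\sum_\alpha|V^\alpha|_{L^2}^2\le C_0|U|_{H^s}^2$. We fix
\[
M=2C_0K.
\]
Taking the inner product of~\eqref{eqV} with $V$ and using~\eqref{div}, we find for $t\le T'$
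\begin{equation}\label{energy}
|U(t)|_{H^s}^2\le C_0^2K^2+CT+C\sum_{|\alpha|\le s}\int_0^{T'}\!\!\int\Big(\frac{|\nabla\rho|}\eps|V_f^\alpha|^2+|F_1^\alpha||V_f^\alpha|\Big)dx\,dt .
\end{equation}
The integral is trivially $\lesssim T/\theta$. A continuity argument then gives the classical result.

\begin{Proposition}\label{P.naive}
For any $\theta_0>0$, the conclusion of Theorem~\ref{T.main} holds in the range $\theta\ge\theta_0$, with $T$ and $C$ depending also on $\theta_0$. The same is true on $\TT^3$.
\end{Proposition}

\section{Proof of the main result}\label{S.proof}

We now assume that $\theta\le\theta_0$ and $\delta\le\delta_0$, with $\theta_0,\delta_0$ small in terms of $M$. Then
\begin{equation}\label{sizes}
|z-z_0|_{W^{1,\infty}}\lesssim\eps,\qquad|z_0-z_*|=\theta,\qquad|\gamma-1|_{W^{1,\infty}}\lesssim\delta,\qquad|D_tz|\lesssim|\nabla u| .
\end{equation}
We use the multiplier classes $\Mk^k$ and the operator classes $\O^k(\cdot)$ defined in Appendix~\ref{S.app}. By~\eqref{sizes} and $\theta\delta=\eps$,
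\begin{equation}\label{splitA}
\gamma\A(z;\partial)=\A(z_0;\partial)+(\gamma-1)L(\partial)+\O^1(\eps).
\end{equation}

\noindent{\bf Strategy and discussion.} The singular terms in~\eqref{energy} contain one slow factor and two fast factors, with a coefficient $\delta/\eps$. We divide space into cubes which move with the slow waves, of side comparable to
\[
R=1+\theta/\delta,\qquad\text{so that}\qquad\delta R=\delta+\theta,\quad\eps R=\eps+\theta^2 .
\]
Two facts are needed. First, up to an error $O(\theta)$, the size of the slow variables on these cubes is bounded by a time-independent sequence in $\ell^q$. The reason is that the sources of the slow waves are quadratic, and hence belong to $\ell^1$. Second, the fast variables spend only a time $O(\eps R)$ in each cube, in the $L^2$ sense. Their total energy is bounded, so H\"older's inequality bounds the singular terms by
\begin{equation}\label{eta}
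\eta=\delta R^{1/q}(T/\eps)^{1-1/q}\ \le\ \big(\delta\eps^{1/q-1}+\theta^{2/q-1}\big)T^{1-1/q}.
\end{equation}
This is where~\eqref{cond} enters. Both facts must be proved at top order, so we work with exact eigenvectors and projectors of $\A(z;\xi)$.

Summation over cubes in $\ell^1$, paired with local energy estimates, is borrowed from the theory of quasilinear Schr\"odinger equations~\cite{KPV98,MMT12}. The norm measuring local decay is of Morrey--Campanato type, as in~\cite{PV99}. The bounded monotone weights are of the same kind as Alinhac's ghost weight~\cite{Alinhac01}.

\subsection{Properties of the symbol}

For $z=(B,\vt)$ near $z_*$ and $\xi\ne0$, let
\[
\nu(z,\xi)=\frac2{|B|^2+\vt^2+\sqrt{(|B|^2+\vt^2)^2-4\vt^2(B\cdot\xi)^2/|\xi|^2}},\qquad\lambda(z,\xi)=\vt\sqrt\nu\,B\cdot\xi .
\]
Note that $\nu(z_0,\cdot)=\nu_\theta$. Define linear forms $J_\pm(z,\xi)=\frac12(y_1\pm\sqrt\nu\,y_2)$ by
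\[
y_1(r,u,b)=(1-\vt^2\nu)\,r-\vt\nu\,B\cdot b,\qquad y_2(r,u,b)=B\cdot u-\vt^2\nu\frac{B\cdot\xi}{|\xi|^2}\,\xi\cdot u .
\]

\begin{Lemma}[Slow waves]\label{L.slow}
If $V=(r,u,b)$ satisfies $\xi\cdot b=0$, then $J_\pm\A V=\pm\lambda J_\pm V$. Moreover,
\begin{equation}\label{expand}
J_\pm=J_\pm^0(z)+\vt^2J^1_\pm(z,\xi),\qquad\lambda=\vt\frac{B\cdot\xi}{|B|}+\vt^3\lambda^1(z,\xi),
\end{equation}
where $2J^0_\pm V=r-\vt B\cdot b/|B|^2\pm B\cdot u/|B|$. The symbols $J^1_\pm$ and $\lambda^1$ are real, smooth, and homogeneous in $\xi$ of degree $0$ and $1$ respectively.
\end{Lemma}
\begin{proof}
Let $k=B\cdot\xi$. By its definition, $\nu$ solves $1-\vt^2\nu-\nu|B|^2=-\vt^2\nu^2k^2/|\xi|^2$. Hence
\[
y_1(\A V)=\vt\big[(1-\vt^2\nu-\nu|B|^2)\,\xi\cdot u+\nu k\,B\cdot u\big]=\vt\nu k\,y_2(V).
\]
Using $\xi\cdot b=0$, we also get
\[
y_2(\A V)=k(1-\vt^2\nu)(\vt r+B\cdot b)-k\,B\cdot b=\vt k\,y_1(V).
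\]
This proves the first claim. The second holds because $\nu$ is a smooth function of $\vt^2$ which equals $|B|^{-2}$ at $\vt=0$.
\end{proof}

\begin{Lemma}[Fast waves]\label{L.fast}
There exist $c_0>0$, a neighborhood $\mathcal Z$ of $z_*$, and a finite family of open cones $\mathcal C_n$, unit vectors $e^n$, cut-off functions $\tau_n\in C_c^\infty(\mathcal C_n\cap\mathbb S^2)$ and orthogonal projectors $\Pi_n(z,\xi)$ with the following properties. The projectors are smooth on $\mathcal Z\times\mathcal C_n$, the $\tau_n$ and $\Pi_n$ are extended to be homogeneous of degree $0$ in $\xi$, and
\begin{enumerate}
\item[(i)] $\Pi_n(z,\xi)$ commutes with $\A(z;\xi)$;
\item[(ii)] at $z=z_*$, one has $\Pi_n\Pi=0$ and $\Pi_nL(e^n)\Pi_n\ge c_0\Pi_n$;
\item[(iii)] $\sum_n\tau_n(\xi)\Pi_n(z_*,\xi)V=V_f$ whenever $V=(r,u,b)$ satisfies $\xi\cdot b=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
On the five fast components, $L(\xi)$ exchanges $u_h$ and $b$, and its square acts on $u_h$ as $\xi_3^2\Id+\xi_h\otimes\xi_h$. Its eigenvalues are thus $\pm|\xi|$, $\pm\xi_3$ and $0$, the last with eigenvector $(0,0,\xi)$. Fix $\xi^0\in\mathbb S^2$.

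Suppose $\xi^0_3\ne0$. Near $(z_*,\xi^0)$, take the spectral projector of $\A(z;\xi)$ for the two eigenvalues close to $1$ and $|\xi_3^0|$, with direction $e^n=\xi^0$. Take also the projector for the two opposite eigenvalues, with direction $-\xi^0$. Each pair is separated from the rest of the spectrum, so these projectors are smooth.

Suppose $\xi_3^0=0$. Take the spectral projectors for the simple eigenvalues close to $\pm1$, with directions $\pm\xi^0$. Add the orthogonal projectors onto $(0,w,\mp w)$, where $w=B\times\xi/|B\times\xi|$, with directions $\pm e_3$. These vectors are eigenvectors of $\A(z;\xi)$, with eigenvalue $\pm B\cdot\xi$. At $z=z_*$ they are also eigenvectors of $L(\pm e_3)$, with eigenvalue $1$.

In both cases the inequality in (ii) holds at $\xi^0$, hence nearby. At $z=z_*$, the projectors add up to the projector onto the fast vectors satisfying $\xi\cdot b=0$. We conclude with a partition of unity on $\mathbb S^2$.
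\end{proof}

\subsection{Localization of the slow mode}

Fix $0\le\chi\in C_c^\infty((-1,1)^3)$ with $\sum_{k\in\ZZ^3}\chi(\cdot-k)=1$, and define
\begin{gather*}
Q_k^\pm(t)=v_\pm t+R\big(k+(-1,1)^3\big),\qquad\chi_k^\pm(t,x)=\chi\Big(\frac{x-v_\pm t}R-k\Big),\\
N_k^\pm(F)=\sum_j\langle k-j\rangle^{-4}|F|_{L^2(Q_j^\pm)} .
\end{gather*}
Let $(\K a)_k=\sum_j\langle k-j\rangle^{-4}a_j$. The operator $\K$ preserves positivity and is bounded on every $\ell^m(\ZZ^3)$, $1\le m\le\infty$.

Set $Y_\pm^\alpha=\Op(J_\pm)V^\alpha$. Denoting by $V_r$ and $V_{u_3}$ the slow components of $V$, we have by~\eqref{expand}
\begin{equation}\label{YV}
2Y_\pm^\alpha=V_r^\alpha\pm V^\alpha_{u_3}+O_{L^2}(\theta).
\end{equation}

\begin{Proposition}\label{P.slow}
There exist nonnegative sequences $a^\pm$, with $|a^\pm|_{\ell^q}\lesssim1$ and $a_j^\pm\lesssim\langle j-k\rangle^4a_k^\pm$, such that for all $t\le T'$, $|\alpha|\le s$ and $k\in\ZZ^3$,
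\[
|Y_\pm^\alpha(t)|_{L^2(Q_k^\pm(t))}\lesssim a_k^\pm+\theta .
\]
\end{Proposition}
\begin{proof}
We omit $\alpha$ and the sign from the notation where possible.

\smallskip
\noindent{\em The equation for $Y$.} Apply $\mathsf J=\Op(J_\pm)$ to~\eqref{eqV}:
\[
D_tY\pm\frac\gamma\eps\Op(i\lambda)Y=\mathsf J(F_0+F_1)+[D_t,\mathsf J]V+\frac1\eps\big(\pm\gamma\Op(i\lambda)\mathsf J-\mathsf J\gamma\A(z;\partial)\big)V .
\]
By Lemma~\ref{L.slow}, the symbol $\pm\lambda J_\pm-J_\pm\A$ annihilates $\widehat V(\xi)$ for all $z$ and $\xi$. The last term therefore consists of the two composition errors described in Lemma~\ref{L.calc}. The first is $O_{L^2}(\theta\eps)$, since $\gamma\Op(i\lambda)\in\O^1(\theta)$ and $\mathsf J=J_\pm(z_0,D)+\O^0(\eps)$. In the second, the multiplication operator $J^0_\pm(z)$ creates no error. The rest of $\mathsf J$ is in $\O^0(\theta^2)$, and $\gamma\A(z;\partial)=\A(z_0;\partial)+\O^1(\delta)$, so the second error is $O_{L^2}(\theta^2\delta)$. After division by $\eps$, both are $O_{L^2}(\theta)$.

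In the other two terms, the part $\vt^2\Op(J^1_\pm)$ of $\mathsf J$ contributes $O_{L^2}(\theta)$, by~\eqref{estF} and Lemma~\ref{L.op}. There remains
\[
H=J^0_\pm F_0+J^0_\pm F_1+(D_tJ^0_\pm)V .
\]
Now $J^0_\pm(\Id-\Pi)=O(\theta)$ and $\Pi F_1=0$. Hence~\eqref{estF} and~\eqref{sizes} give $|H|_{L^2(Q_k)}\lesssim|U|^2_{H^s(Q_k)}$.

On the left-hand side,~\eqref{expand} yields
\[
\frac\gamma\eps\Op(i\lambda)=\frac1\delta\partial_3+w\cdot\nabla+\mathsf K,\qquad
w=\frac1\delta\Big(\sqrt{p'(\rho)}\frac B{|B|}-e_3\Big),\qquad\mathsf K=\frac{\theta^2}\delta\,i\lambda^1(z_0,D)+\O^1(\theta^2).
\]
The field $w$ is bounded in $W^{1,\infty}$, and $\mathsf K$ has a purely imaginary symbol. We have obtained
\begin{equation}\label{eqY}
\partial_tY+(v_\pm+u\pm w)\cdot\nabla Y\pm\mathsf KY=H+O_{L^2}(\theta).
\end{equation}

\noindent{\em Localized energy estimate.} By Lemma~\ref{L.calc}, the $L^2$ operator norm of $\mathsf K+\mathsf K^*$ is $\lesssim\theta^2$, and that of $[\mathsf K,\chi_k]$ is $\lesssim\theta^2/(\delta R)\le\theta$. Also $(\partial_t+v_\pm\cdot\nabla)\chi_k=0$. Put
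\[
n_k(t)=\sum_\alpha|\chi_kY^\alpha|_{L^2},\qquad h_k(t)=|U|_{H^s(Q_k)}^2 .
\]
We multiply~\eqref{eqY} by $\chi_k$ and take the inner product with $\chi_kY$. This gives
\[
n_k(t)\le n_k(0)+C\int_0^t\big((\K n)_k+h_k+\theta\big)\,dt' .
\]
By~\eqref{YV}, $n_k(0)\lesssim g_k+\theta$, where $g_k=|\sigma^0|_{H^s(Q_k(0))}$. Since $q\le2$ and $R\geq1$, we have $|g|_{\ell^q}\lesssim|\sigma^0|_{\ell^qH^s}$. At each time, $|h|_{\ell^1}\lesssim|U|^2_{H^s}$. Iterating the inequality, we find componentwise
\[
n(t)\lesssim e^{C\K}\Big(g+\int_0^{T'}h\,dt\Big)+\theta .
\]
The sequence $a=\K e^{C\K}\big(g+\int_0^{T'}h\,dt\big)$ has the required properties.
\end{proof}

We introduce the envelope
\[
\mathfrak a(t,x)=\theta+\sum_\pm\sum_ka_k^\pm\chi_k^\pm(t,x).
\]
Neighboring terms of $a^\pm$ are comparable. Proposition~\ref{P.slow},~\eqref{YV} and Sobolev's embedding thus imply
\begin{equation}\label{envelope}
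|\nabla\mathfrak a|\lesssim\mathfrak a,\qquad|\sigma(t)|_{H^s(x+(-1,1)^3)}\lesssim\mathfrak a(t,x),\qquad|\gamma-1|+|\nabla\gamma|+|\nabla\rho|\lesssim\delta\,\mathfrak a .
\end{equation}

\subsection{Interaction estimates}

For functions on $[0,T']\times\RR^3$, define
\[
\|F\|_\M^2=\sup_{\substack{y\in\RR^3,\ \ell\ge R\\|v|\le1/\delta}}\frac1{\eps\ell}\int_0^{T'}\!\!\int_{|x-y-vt|<\ell}|F|^2\,dx\,dt,\qquad\|F\|_X=\|F\|_\M+\sup_{[0,T']}|F|_{L^2},
\]
and set
\[
\Lambda=\sum_{|\alpha|\le s}\|\partial^\alpha f\|_X .
\]
This quantity is finite. Since $\eps R\ge\theta^2$, any function which is $O_{L^2}(\theta)$ is bounded in $X$.

Bounded functions act boundedly on $X$ by multiplication. So do the multipliers $m\in\Mk^0$. Indeed, let $B_\ell$ be the ball of radius $\ell$ centered at $y+vt$. The kernel bound of Lemma~\ref{L.Calderon} gives
\[
|m(D)F|_{L^2(B_\ell)}\lesssim\sum_{j\ge1}2^{-3j/2}|F|_{L^2(B_{2^j\ell})},
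\]
and the $L^2$ norm in time of the right-hand side is $\lesssim(\eps\ell)^{1/2}\|F\|_\M\sum_j2^{-j}$.

\begin{Lemma}\label{L.inter}
Let $\eta$ be given by~\eqref{eta}, and let $m\in\Mk^1$. Then, for all $F,G\in X$,
\begin{align}
\frac1\eps\int_0^{T'}\!\!\int|\nabla\rho||F||G|\,dx\,dt&\lesssim(\eta+T)\|F\|_X\|G\|_X,\label{I1}\\
\int_0^{T'}\!\!\int|F_1^\alpha||G|\,dx\,dt&\lesssim(\eta+T)\,\Lambda\,\|G\|_X,\label{I2}\\
\frac1\eps\int_0^{T'}\big|\big(G,[m(D),\gamma]F\big)\big|\,dt&\lesssim(\eta+T)\|F\|_X\|G\|_X.\label{I3}
\end{align}
\end{Lemma}
\begin{proof}
Let $\|F\|_X=\|G\|_X=1$ and put $\mu_k^\pm=\eps^{-1}\int_0^{T'}N_k^\pm(F)N_k^\pm(G)\,dt$. The definition of $\M$ gives $|\mu^\pm|_{\ell^\infty}\lesssim R$. The $L^2$ bounds give $|\mu^\pm|_{\ell^1}\lesssim T/\eps$. By H\"older's inequality,
\begin{equation}\label{Holder}
\delta\sum_ka_k^\pm\mu_k^\pm\lesssim\delta R^{1/q}(T/\eps)^{1-1/q}=\eta .
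\end{equation}
For~\eqref{I1}, use $|\nabla\rho|\lesssim\delta\mathfrak a$. The constant term of $\mathfrak a$ contributes at most $\delta\theta T/\eps=T$, and the other terms are bounded by~\eqref{Holder}. For~\eqref{I2}, apply~\eqref{estF} on unit cubes, bound $|r|_{H^s}$ on each of them by~\eqref{envelope}, and argue in the same way with $F=\partial^\beta f$, $|\beta|\le s$.

For~\eqref{I3}, write
\[
\gamma-1=\gamma_\infty+\sum_\pm\sum_k\gamma_k^\pm,\qquad\gamma_\infty=\frac{\gamma-1}{\mathfrak a}\,\theta,\qquad\gamma_k^\pm=\frac{\gamma-1}{\mathfrak a}\,a_k^\pm\chi_k^\pm .
\]
By~\eqref{envelope}, $|\nabla\gamma_\infty|\lesssim\eps$ and $|\nabla\gamma_k^\pm|\lesssim\delta a_k^\pm$. We apply Lemma~\ref{L.Calderon} to $\gamma_\infty$ and Lemma~\ref{L.loc} to each $\gamma_k^\pm$, and conclude with~\eqref{Holder}.
\end{proof}

\subsection{Local decay of the fast mode}

\begin{Proposition}\label{P.fast}
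If $\eta+T$ is sufficiently small in terms of $M$, then $\Lambda\lesssim1$.
\end{Proposition}
\begin{proof}
Fix a smooth function $0\le h\le1$ which vanishes for $|\xi|\le1/2$ and equals $1$ for $|\xi|\ge1$. Let $0<N\le1$, fix $\alpha$ and $n$, and set $V=V^\alpha$, $e=e^n$ and
\[
m(z,\xi)=h(\xi/N)\,\tau_n(\xi)\,\Pi_n(z,\xi),\qquad m_*=m(z_*,\cdot),\qquad g=\Op(m)V,\qquad g_*=m_*(D)V .
\]
These symbols are bounded in $\Mk^0$ uniformly in $N$, and no constant below depends on $N$. By Lemma~\ref{L.op},
\begin{equation}\label{splitm}
\Op(m)=m(z_0,D)+\O^0(\eps)=m_*(D)+\O^0(\theta).
\end{equation}
Thus $g=g_*+O_{L^2}(\theta)$. Since $g_*=m_*(D)V_f$, it follows that $\|g\|_X\lesssim1+\Lambda$.

\smallskip
\noindent{\em The equation for $g$.} The symbols $m$ and $\A$ commute, so the commutator of $\Op(m)$ with $\gamma\A(z;\partial)$ is the difference of two composition errors. By Lemma~\ref{L.calc} and~\eqref{splitm}, the error in $\gamma\A(z;\partial)\Op(m)$ has norm $\lesssim\eps$. By~\eqref{splitA},~\eqref{splitm} and $\theta\delta=\eps$, the error in $\Op(m)\gamma\A(z;\partial)$ equals $[m_*(D),\gamma]L(\partial)$, up to an operator of norm $\lesssim\eps$. Furthermore, $[D_t,\Op(m)]$ is bounded, and $\Op(m)F_1=m_*(D)F_1+O_{L^2}(1)$. Hence
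\begin{equation}\label{eqg}
D_tg+\frac\gamma\eps\A(z;\partial)g=m_*(D)F_1-\frac1\eps\sum_j\Big([m_*(D)\partial_j,\gamma]-m_*(D)(\partial_j\gamma)\Big)L_jV_f+O_{L^2}(1).
\end{equation}

\noindent{\em Positivity of the flux.} For $y\in\RR^3$, $|v|\le1/\delta$ and $\ell'\ge R$, put
\[
\varsigma=\frac{e\cdot(x-y-vt)}{\ell'},\qquad\varphi=\langle\varsigma\rangle^{-1},\qquad\psi=\arctan\varsigma .
\]
We claim that there is a constant $R_0\geq1$ such that
\begin{equation}\label{flux}
\big(L(e)\varphi g_*,\varphi g_*\big)\ge\frac{c_0}4|\varphi g_*|_{L^2}^2\qquad\text{if }N\ell'\ge R_0 .
\end{equation}
Let $0\le\tilde\tau\le1$ be a cut-off in $\mathcal C_n$, homogeneous of degree $0$ and equal to $1$ on the support of $\tau_n$. Set $P(\xi)=h(2\xi/N)\tilde\tau(\xi)\Pi_n(z_*,\xi)$, so that $P(D)g_*=g_*$. For $\xi\in\mathcal C_n$ and $W\in\mathbb C^7$ we have $|(\Id-P)W|\ge|(\Id-\Pi_n)W|$, and $P=0$ outside $\mathcal C_n$. Lemma~\ref{L.fast}(ii) therefore gives, for all $\xi$,
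\[
L(e)W\cdot\overline W\ge\frac{c_0}2|W|^2-C|(\Id-P(\xi))W|^2 .
\]
We apply this to the Fourier transform of $\varphi g_*$, and note that $(\Id-P(D))(\varphi g_*)=[\varphi,P(D)]g_*$. Off the origin, the kernel of $P(D)$ is $O(|x|^{-3}\langle Nx\rangle^{-10})$. Moreover,
\[
|\varphi(x)-\varphi(x')|\lesssim\varphi(x')\,\frac{|x-x'|}{\ell'}\Big(1+\frac{|x-x'|}{\ell'}\Big).
\]
By Young's inequality, $|[\varphi,P(D)]g_*|_{L^2}\lesssim(N\ell')^{-1}|\varphi g_*|_{L^2}$ when $N\ell'\geq1$. This proves~\eqref{flux}.

\smallskip
\noindent{\em High frequencies.} Let $\mathcal R$ be the right-hand side of~\eqref{eqg}. Using~\eqref{div}, we compute
\begin{multline*}
\frac d{dt}\int\psi|g|^2=\frac1{\eps\ell'}\Big(\big(\gamma\A(z;e)+\eps(u-v)\cdot e\big)\varphi g,\varphi g\Big)\\
+\frac1\eps\big(L(\nabla\gamma)g,\psi g\big)+2\operatorname{Re}(\mathcal R,\psi g)+O(1).
\end{multline*}
The matrix in the first term is $L(e)+O(\delta+\theta)$. By~\eqref{flux}, this term is at least
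\[
\frac1{\eps\ell'}\Big(\frac{c_0}8|\varphi g_*|_{L^2}^2-C\theta^2\Big),
\]
and we recall that $\theta^2\le\eps\ell'$. We integrate in time and bound the other terms by Lemma~\ref{L.inter}. The term containing $L(\nabla\gamma)$ is covered by~\eqref{I1}, and the commutator in $\mathcal R$ by~\eqref{I3}. For the two other singular terms in $\mathcal R$, we move $m_*(D)$ onto $\psi g$, and use~\eqref{I2} and~\eqref{I1} with $G=m_*(D)^*(\psi g)$. Since $\|G\|_X\lesssim1+\Lambda$, we obtain
\begin{equation}\label{high}
\frac1{\eps\ell'}\int_0^{T'}|\varphi g_*|_{L^2}^2\,dt\lesssim Z:=1+(\eta+T)(1+\Lambda)^2\qquad\text{if }N\ell'\ge R_0 .
\end{equation}

\noindent{\em Low frequencies.} Let $B_\ell$ be the ball of radius $\ell\ge R$ centered at $y+vt$. For $0<\kappa<1$, choose $N=\kappa/\ell$ and $\ell'=R_0/N$. By Lemma~\ref{L.fast}(iii), $h(D/N)V_f$ is the sum over $n$ of the functions $g_*$. As $\varphi\ge1/2$ on $B_\ell$,~\eqref{high} gives
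\[
\frac1{\eps\ell}\int_0^{T'}|h(D/N)V_f|^2_{L^2(B_\ell)}\,dt\lesssim\frac Z\kappa .
\]
The operator $1-h(D/N)$ has a Schwartz kernel at scale $1/N$. Therefore
\[
|(1-h(D/N))V_f|_{L^2(B_\ell)}\lesssim(N\ell)^{3/2}\sum_{j\ge0}2^{-j}|V_f|_{L^2(B_{2^j/N})},
\]
and so
\[
\frac1{\eps\ell}\int_0^{T'}|(1-h(D/N))V_f|^2_{L^2(B_\ell)}\,dt\lesssim\kappa^2\|V_f\|_\M^2 .
\]
Taking the supremum over $y,v,\ell$, we get $\|V_f\|_\M^2\lesssim Z/\kappa+\kappa^2\|V_f\|_\M^2$. We fix $\kappa$ small, absorb the last term, and sum over $\alpha$. The result is $\Lambda^2\lesssim1+(\eta+T)(1+\Lambda)^2$, which proves the proposition.
\end{proof}

\subsection{Completion of the proof}

By~\eqref{eta} and~\eqref{cond}, we have $\eta\le(K+1)T^{1-1/q}$ if $q>1$, and $\eta\le\delta_0+\theta_0$ if $q=1$. Hence $\eta+T$ can be made as small as we wish by the choice of $\theta_0$, $\delta_0$ and $T$. Proposition~\ref{P.fast} then applies, and~\eqref{energy},~\eqref{I1},~\eqref{I2} give, for $t\le T'$,
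\[
|U(t)|_{H^s}^2\le C_0^2K^2+C(\eta+T)\le2C_0^2K^2=M^2/2 .
\]
This improves on~\eqref{boot}. By continuity and Proposition~\ref{P.local}, the solution exists on $[0,T]$ and satisfies~\eqref{boot} with $T'=T$. The second estimate in~\eqref{mainest} follows from $\Lambda\lesssim1$, with $v=0$ and $\ell=2R$. The range $\theta\ge\theta_0$ is covered by Proposition~\ref{P.naive}, after decreasing $T$ once more. This proves Theorem~\ref{T.main}.\qed

\section{Asymptotics and optimality}\label{S.decomp}

Both remaining theorems rest on the diagonalization of the constant coefficient part of~\eqref{nonsym}. Assume only that~\eqref{boot} holds and that $\theta,\delta$ are small. Set
\[
w_\pm=\frac{r\pm u_3}2,\qquad W_\pm=J_\pm(z_0,D)U=w_\pm+O_{H^s}(\theta).
\]
We apply $J_\pm(z_0,D)$ to~\eqref{nonsym} and use Lemma~\ref{L.slow}. The coefficient of $u_h$ in $J_\pm(z_0,\xi)$ is $O(\theta^2)$, so the last term of~\eqref{nonsym} contributes $O_{H^{s-1}}(\theta)$. Therefore
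\begin{equation}\label{eqW}
\partial_tW_\pm\pm\frac1\delta\sqrt{\nu_\theta}(D)\,\partial_3W_\pm=\mathcal N_\pm+O_{H^{s-1}}(\theta),\qquad\mathcal N_\pm=-\frac12\big(\E_r(U)\pm\E_{u_3}(U)\big).
\end{equation}
Since $|\mathcal N_\pm|\lesssim|U||\nabla U|$, this term is bounded in $L^1\cap L^2$. Equation~\eqref{eqW} also holds on $\TT^3$, if we set $2J_\pm U=r\pm u_3$ at the frequency $\xi=0$.

\subsection{The two slow waves}

\begin{proof}[Proof of Theorem~\ref{T.slow}]
The linear operator in~\eqref{Burgers} is skew-adjoint and commutes with derivatives. The usual energy method thus provides $\zeta_\pm$, bounded in $H^s$, on a time interval depending only on $K$, $s$ and $\Gamma$. The estimate is trivial for $\theta\ge\theta_0$, so we assume $\theta\le\theta_0$.

\smallskip
\noindent{\em The coupling terms.} Up to terms containing $f$ or $\nabla f$, and up to $O_{H^{s-1}}(\delta)$, one has
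\[
\E_r=\partial_3(ru_3),\qquad\E_{u_3}=u_3\partial_3u_3+(p''(1)-1)\,r\partial_3r .
\]
Substituting $r=w_++w_-$ and $u_3=w_+-w_-$, we find
\[
\mathcal N_\pm=\mp\Gamma W_\pm\partial_3W_\pm+H_\pm+O_{H^{s-1}}(\theta+\delta),
\]
where, on each of the cubes $Q=Q_k^\pm$,
\[
|H_\pm|_{H^{s-1}(Q)}\lesssim|U|_{H^s(Q)}\big(|f|_{H^s(Q)}+|w_\mp|_{H^s(Q)}\big).
\]
By Proposition~\ref{P.fast}, $\int_0^T|f|^2_{H^s(Q_k^\pm)}dt\lesssim\eps R$. By~\eqref{YV}, $\partial^\alpha w_\mp=Y_\mp^\alpha+O_{L^2}(\theta+\delta)$. The cube $Q_k^\pm$ meets a bounded number of cubes $Q_j^\mp$ at any time, and it meets each of them during a time $O(\delta R)$. Proposition~\ref{P.slow} and the inclusion $\ell^q\subset\ell^2$ therefore give
\[
\int_0^T|w_\mp|^2_{H^s(Q_k^\pm)}\,dt\lesssim\delta R\,|a^\mp|_{\ell^2}^2+(\theta+\delta)^2\lesssim\delta+\theta .
\]
We use the Cauchy--Schwarz inequality in time, and then sum the factors $|U|_{H^s(Q_k^\pm)}^2$ over $k$:
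\begin{equation}\label{coupling}
\sum_k\Big(\int_0^T|H_\pm|_{H^{s-1}(Q_k^\pm)}\,dt\Big)^2\lesssim\delta+\theta .
\end{equation}

\noindent{\em Stability.} Put $\tilde\zeta=\zeta_\pm(t,x-v_\pm t)$ and $d=W_\pm-\tilde\zeta$. Then $d|_{t=0}=O_{H^s}(\theta)$, and
\[
(\partial_t+v_\pm\cdot\nabla)d\pm\frac{\sqrt{\nu_\theta}(D)-1}\delta\partial_3d\pm\Gamma\big(W_\pm\partial_3d+d\,\partial_3\tilde\zeta\big)=H_\pm+\mathcal R,\qquad\mathcal R=O_{H^{s-1}}(\theta+\delta).
\]
The dispersive operator has size $\theta^2/\delta$ in $\Mk^1$. By Lemma~\ref{L.loc}, its commutator with $\chi_k^\pm$, applied to a function $F$, has $L^2$ norm $\lesssim\theta N_k^\pm(F)$. Let $n_k=\sum_{|\alpha|\le s-1}|\chi_k^\pm\partial^\alpha d|_{L^2}$. The energy estimate and Lemma~\ref{L.prod} yield
\[
n_k(t)\le n_k(0)+C\int_0^t\Big((\K n)_k+|H_\pm|_{H^{s-1}(Q_k^\pm)}+|\mathcal R|_{H^{s-1}(Q_k^\pm)}\Big)dt' .
\]
We iterate as in Proposition~\ref{P.slow}, take the $\ell^2$ norm, and use~\eqref{coupling}. This gives $|d(t)|_{H^{s-1}}\lesssim\sqrt{\delta+\theta}$. Since $w_\pm-W_\pm=O_{H^s}(\theta)$, the theorem follows.
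\end{proof}

\subsection{Optimality of the condition on the parameters}

\begin{proof}[Proof of Theorem~\ref{T.sharp}]
We drop the index $n$, which is always assumed large. Let $A=\eps^{1/q}$ in case~(a), and $A=1$ in case~(b). In both cases $\theta\to0$ and $\omega:=\delta A/\eps\to\infty$.

\smallskip
\noindent{\em The data.} Let $\chi_0\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, and put
\[
\rho^0=\big(1-\delta A\,|x_h|^2\chi_0(|x_h|)\,\chi_0(\eps x_3)\big)^{-2},
\]
where the factor $\chi_0(\eps x_3)$ is omitted in case~(b). All derivatives of $r^0$ are $O(A)$. In case~(a), $r^0$ is supported in $O(1/\eps)$ unit cubes, and so it is bounded in $\ell^qH^s$.

Let $G\neq0$ be a smooth radial function supported in $\{|x_h|<1\}$. Let $0\ne h\in C_c^\infty((-1,1))$ in case~(a), and $h=\sin$ in case~(b). With $c=1-\delta A|x_h|^2$ and $x_h^\perp=(-x_2,x_1,0)$, define the torsional Alfv\'en wave
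\[
\Phi=(0,u^\sharp,b^\sharp),\qquad u^\sharp=G(x_h)\,h'\big(x_3-ct/\eps\big)\,x_h^\perp,\qquad b^\sharp=-u^\sharp/c .
\]
Both $u^\sharp$ and $b^\sharp$ are horizontal and divergence free, and one checks directly that
\begin{equation}\label{eqPhi}
S(c^{-2})\partial_t\Phi+\frac1\eps\A(z_0;\partial)\Phi=0 .
\end{equation}
We take $(u^0,b^0)=(u^\sharp,b^\sharp)|_{t=0}$.

\smallskip
\noindent{\em An almost conserved quantity.} Suppose that, for some $T$ and $M$ and along a subsequence, the solutions exist on $[0,T]$ and are bounded by $M$ in $H^s$. Fix $\kappa\ge1$ and let $t_*=\kappa/\omega$, which tends to $0$. Consider
\[
I(t)=\big(S(\rho)U,\Phi\big).
\]
We have $I(0)\ge c_1$, for some $c_1>0$ independent of $n$ and $\kappa$. By~\eqref{sym}, $S(\rho)\partial_tU+\eps^{-1}\A(z_0;\partial)U=O_{L^2}(1)$, and $\partial_t\rho$ is bounded. For $t\le t_*$ we have $\rho^0=c^{-2}$ on the support of $\Phi$. Using~\eqref{eqPhi} and $|\partial_tu^\sharp|\lesssim1/\eps$, we obtain
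\begin{equation}\label{dI}
|I'(t)|\lesssim1+\big|\big(u,(\rho-\rho^0)\partial_tu^\sharp\big)\big|\lesssim1+\theta^{-1}|r-r^0|_{L^1(\Omega(t))} .
\end{equation}
Here $\Omega(t)=\TT^3$ in case~(b), and $\Omega(t)=\{|x_h|\le1,\ |x_3-t/\eps|\le1+\kappa\}$ in case~(a). We claim that $I(t_*)-I(0)\to0$. In proving this we let the constants depend on $\kappa$.

In case~(b), $r^0$ does not depend on $x_3$, and is therefore invariant under the linear flow of~\eqref{eqW}. Since $W_\pm|_{t=0}=r^0/2+O_{L^2}(\theta)$, we get $|r-r^0|_{L^2}\lesssim\theta+t$. As $t_*=\kappa\theta$, the integral of~\eqref{dI} over $[0,t_*]$ is $O(\theta)$.

In case~(a), $\delta=\omega\eps^{1-1/q}\ge\eps^{1/2}$, so that $\theta^2/\delta\le\theta$. We may then replace $\sqrt{\nu_\theta}$ by $1$ in~\eqref{eqW}, and integrate along characteristics. For $t\le t_*$ and $x\in\Omega(t)$ we have $r^0(x-v_\pm t)=r^0(x)$. Hence, on $\Omega(t)$,
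\[
r(t,x)-r^0(x)=\sum_\pm\int_0^t\mathcal N_\pm\big(t',x-v_\pm(t-t')\big)\,dt'+O_{L^2}(\theta).
\]
The set $\Omega(t)$ moves with speed $1/\eps\gg1/\delta$. A point travelling with velocity $v_\pm$ thus stays in it for a time $O(\eps)$. Since $\mathcal N_\pm$ is bounded in $L^1$, Fubini's theorem gives
\[
\int_0^{t_*}|r-r^0|_{L^1(\Omega(t))}\,dt\lesssim(\eps+\theta)\,t_* .
\]
The integral of~\eqref{dI} is therefore $O(t_*)$, and the claim is proved.

\smallskip
\noindent{\em Phase mixing.} At time $t_*$ we have $ct_*/\eps=t_*/\eps-\kappa|x_h|^2$, and so
\[
u^\sharp=\frac{G(x_h)}{2\kappa}\,\nabla_h^\perp\Big[h\big(x_3-t_*/\eps+\kappa|x_h|^2\big)\Big].
\]
The function in brackets is bounded in $L^2(\{|x_h|\le1\})$, independently of $\kappa$. An integration by parts gives $|I(t_*)|\le C/\kappa$, where $C$ depends on $M$ but not on $\kappa$ or $n$. Letting $n\to\infty$, we find $c_1\le C/\kappa$. This is false for large $\kappa$, and the theorem is proved.
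\end{proof}

\appendix
\section{Product and commutator estimates}\label{S.app}

We first recall the standard product estimates; see for instance~\cite{Majda84}. They hold on unit cubes, and extend to larger cubes by summation.

\begin{Lemma}\label{L.prod}
Let $s\ge3$, and let $Q$ be $\RR^3$ or a cube of side at least $1$. With constants independent of $Q$, the spaces $H^{s-1}(Q)$ and $H^s(Q)$ are algebras, $H^s(Q)\subset W^{1,\infty}(Q)$, and
\[
|[\partial^\alpha,g]h|_{L^2(Q)}\lesssim|g|_{H^s(Q)}|h|_{H^{s-1}(Q)},\qquad|[\partial^\beta,g]\nabla h|_{L^2(Q)}\lesssim|g|_{H^s(Q)}|h|_{H^{s-1}(Q)}
\]
for $|\alpha|\le s$ and $|\beta|\le s-1$. If $E$ is smooth and $E(0)=0$, then $|E(g)|_{H^s(Q)}\le C(|g|_{L^\infty})|g|_{H^s(Q)}$.
\end{Lemma}

For $k\in\{0,1\}$, let $\Mk^k$ be the class of matrix-valued symbols, smooth on $\RR^3\setminus\{0\}$, such that $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{k-|\beta|}$ for all $\beta$. We write $|m|$ for the largest $C_\beta$ with $|\beta|$ below a large fixed integer.

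\begin{Lemma}\label{L.Calderon}
If $m\in\Mk^k$, the kernel of $m(D)$ is $O(|m|\,|x|^{-3-k})$ away from the origin. If $m\in\Mk^1$ and $g$ is a scalar Lipschitz function, then
\[
|[m(D),g]F|_{L^2}\lesssim|m|\,|\nabla g|_{L^\infty}|F|_{L^2}.
\]
\end{Lemma}
The kernel bound is classical. The commutator estimate is the theorem of Calder\'on~\cite{Calderon65} and Coifman--Meyer~\cite{CM78}; see also~\cite[Chapters VI and VII]{Stein93}. It is often stated for symbols which are smooth at the origin. It extends to $\Mk^1$ by removing the frequencies $|\xi|\le N$, rescaling, and letting $N\to0$.

We denote by $\Op(a)$ the standard quantization of a symbol $a(x,\xi)$, so that $\Op(c(x)m(\xi))=c\,m(D)$. We write $\mathsf A\in\O^k(\beta)$ if
\[
\mathsf A=\sum_nc_n(t,x)\,m_n(D),\qquad m_n\in\Mk^k,\qquad\sum_n|c_n|_{W^{1,\infty}(\RR^3)}|m_n|\lesssim\beta,
\]
with scalar coefficients $c_n$, uniformly in time.

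\begin{Lemma}\label{L.calc}
Let $\mathsf A=\Op(a)\in\O^j(\beta)$ and $\mathsf A'=\Op(a')\in\O^k(\beta')$, with $j+k=1$. The composition error $\mathsf A\mathsf A'-\Op(aa')$ is bounded on $L^2$, with norm $\lesssim\beta\beta'$. It vanishes if $\mathsf A'$ has constant coefficients, or if $\mathsf A$ is a multiplication operator. If $j=1$, then $\mathsf A^*-\Op(a^*)$ has norm $\lesssim\beta$, and $[\mathsf A,g]$ has norm $\lesssim\beta|\nabla g|_{L^\infty}$ for scalar $g$.
\end{Lemma}
\begin{proof}
It suffices to consider $\mathsf A=c\,m(D)$ and $\mathsf A'=c'm'(D)$. The error is then $c[m(D),c']m'(D)$. If $j=1$, Lemma~\ref{L.Calderon} applies directly. If $j=0$, write $m'(D)=\sum_l\partial_lm'_l(D)$ with $m_l'\in\Mk^0$, and use
\begin{equation}\label{ibp}
[m(D),c']\partial_l=[m(D)\partial_l,c']-m(D)(\partial_lc').
\end{equation}
The last two operators in the statement are $[m^*(D),\bar c]$ and $c[m(D),g]$.
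\end{proof}

\begin{Lemma}\label{L.op}
Let $a(z,\xi)$ be a smooth function of $z$ near $z_*$, with values in $\Mk^k$, and let $z(t,x)$ satisfy~\eqref{sizes}. Write $\Op(a)$ for the quantization of $a(z(t,x),\xi)$. Then
\[
\Op(a)=a(z_0,D)+\O^k(\eps)=a(z_*,D)+\O^k(\theta).
\]
If $k=0$, then $[D_t,\Op(a)]$ is bounded on $L^2$, with norm $\lesssim1$.
\end{Lemma}
\begin{proof}
After a cut-off in $z$, expand $a(z,\xi)=\sum_{n\in\ZZ^4}e^{in\cdot z}m_n(\xi)$, where $|m_n|$ decays rapidly. The first claim follows from~\eqref{sizes} and $\eps\le\theta$. For the second, we have
\[
[D_t,e^{in\cdot z}m_n(D)]=i(n\cdot D_tz)\,e^{in\cdot z}m_n(D)+e^{in\cdot z}\sum_l[u_l,m_n(D)]\partial_l,
\]
and we use~\eqref{ibp} and Lemma~\ref{L.Calderon}.
\end{proof}

\begin{Lemma}\label{L.loc}
Let $m\in\Mk^1$, and let $g$ be a scalar Lipschitz function supported in $Q_k^\pm$. Then
\[
|[m(D),g]F|_{L^2}\lesssim|m|\,|\nabla g|_{L^\infty}N_k^\pm(F),\qquad\big|\big(G,[m(D),g]F\big)\big|\lesssim|m|\,|\nabla g|_{L^\infty}N_k^\pm(F)N_k^\pm(G).
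\]
\end{Lemma}
\begin{proof}
Write $F=F'+F''$, where $F'$ is the restriction of $F$ to the cube concentric with $Q_k^\pm$ and three times as large. Split $G$ in the same way. By the kernel bound,
\[
|m(D)F''|_{L^2(Q_k^\pm)}\lesssim|m|\,R^{-1}N_k^\pm(F),
\]
and the same holds for $m(D)^*G''$. Also $|g|_{L^\infty}\lesssim R|\nabla g|_{L^\infty}$. The first estimate follows from Lemma~\ref{L.Calderon} and
\[
[m(D),g]F=[m(D),g]F'-g\,m(D)F''.
\]
For the second, apply the first to the pairing with $G'$. The pairing with $G''$ equals $(m(D)^*G'',gF)$, and is bounded by the kernel estimate above.
\end{proof}

\end{document}
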